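\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\FR{\mathcal{R}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cS{\mathcal{S}}
\def\cD{\mathcal{D}}
\def\cN{\mathcal{N}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fm{\mathfrak{m}}

\title{Rosenbrock's Theorem over every commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $P$ be a system matrix with $p\times p$ state matrix $A$ and transfer function $G$. Noferini showed that an ideal-theoretic version of Rosenbrock's Theorem is valid for all minimal $P$ over an integral domain exactly when the domain is Pr\"ufer. We prove a version that needs no assumption on the commutative base ring: $P$ is minimal if and only if $A^{-1}\oplus P$ is unimodularly equivalent to $I_{2p}\oplus G$. We deduce formulae for all determinantal ideals of $A$ and $P$ in terms of $G$. These formulae lead to numerator and denominator ideals that agree with Noferini's over Pr\"ufer domains and satisfy Rosenbrock's Theorem over every domain. We then decide when Noferini's version holds for an individual minimal $P$: the determinantal ideals of $A$ must be invertible, and the Smith ideals of $P$ must be integral. The criterion extends to all star operations, and determines the admissible domains for each choice of block sizes. For $p=1$ it characterizes Arf rings among one-dimensional Noetherian local domains. For $p\ge2$ and generic polynomial state matrices, it shows that three variables is the exact limit of validity. Finally, the stable equivalence class of $G$ determines, and is determined by, those of $A$ and $P$.
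\end{abstract}

\section{Introduction}

A system matrix is a block matrix $P$ with a nonsingular leading block $-A$, and its transfer function $G$ is the Schur complement of that block. When $P$ satisfies a coprimality condition called minimality, Rosenbrock's Theorem reads the poles and zeros of $G$ off $A$ and $P$. Apart from units, the denominators in the Smith-McMillan form of $G$ are the invariant factors of $A$, and the numerators are those of $P$. The result is due to Rosenbrock \cite[Chapter 3, Theorem 4.1]{Rosenbrock} for univariate polynomials, to Coppel \cite{Coppel} for principal ideal domains, and to Dopico, Noferini and Zaballa \cite{DNZ} for elementary divisor domains.

To go beyond the rings that have Smith forms, Noferini \cite{Nof} replaced invariant factors by quotients of consecutive determinantal ideals, called Smith ideals, and derived from them numerator and denominator ideals. His main result \cite[Theorem 4.1]{Nof}, the most general one known to us, is that the resulting statement holds for all minimal $P$ if and only if the base domain is Pr\"ufer. This excludes the multivariate polynomial rings of multidimensional systems theory. For non-Pr\"ufer domains, \cite{Nof} gives sufficient conditions and raises three questions. Is some variant of the theorem valid more generally? For which system matrices is the ideal-theoretic statement true? Are the Smith ideals of a minimal realization determined by $G$ over domains that are not Hermite?

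This paper answers all three. The Pr\"ufer condition turns out to be a limitation of the way in which Smith ideals are split into numerators and denominators, and it disappears when the theorem is stated for the matrices themselves. Let $A$ be $p\times p$ and let $G$ be $m\times n$. Our results are the following.
\begin{itemize}
\item Theorem \ref{thm:main}: over every commutative ring, $P$ is minimal if and only if $A^{-1}\oplus P$ and $I_{2p}\oplus G$ are unimodularly equivalent. In that case $G$ gives every determinantal ideal of $A$ and $P$ by an explicit formula. Corollary \ref{cor:all} then establishes all five conclusions of \cite[Theorem 4.1]{Nof} over every domain, for numerator and denominator ideals that coincide with those of \cite{Nof} in the Pr\"ufer case.
\item Theorem \ref{thm:criterion}: with the definitions of \cite{Nof} left unchanged, the five conclusions hold for a given minimal $P$ if and only if the determinantal ideals of $A$ are invertible and the Smith ideals of $P$ are integral. Both directions of \cite[Theorem 4.1]{Nof} follow, as do the special cases in \cite[Theorems 4.4 and 4.6]{Nof}. We prove the criterion for every star operation, under a correspondingly weaker minimality assumption.
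\item Theorem \ref{thm:sizes}: for each triple $(m,n,p)$, we determine the domains over which the conclusions always hold. The star version characterizes $\star$-Pr\"ufer domains, and the case $p=1$ leads to Arf rings. By Proposition \ref{prop:poles}, the conclusion about poles alone already forces the Pr\"ufer property.
\item Proposition \ref{prop:generic}: for $p\geq2$ and a generic polynomial matrix $A$ in $d$ variables, the conclusions hold for every minimal $P$ if $d\le3$, and for none if $d\ge4$. Thus the bound in \cite[Proposition 4.8]{Nof} is sharp.
\item Theorem \ref{thm:unique}: over every commutative ring, two transfer functions are stably equivalent if and only if both the state matrices and the system matrices of their minimal realizations are. In particular, the Hermite assumption in \cite[Theorem 4.9]{Nof} can be removed.
\end{itemize}

Section \ref{sec:prel} fixes notation. Section \ref{sec:smith} introduces the ideals that we compare and studies when Smith ideals are integral. The results listed above are proved in Section \ref{sec:rosenbrock}.

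\section{Preliminaries}\label{sec:prel}

Throughout, $\FR$ is a nonzero commutative ring and $\K$ is its total ring of fractions. A square matrix is \emph{nonsingular} if it is invertible over $\K$, and \emph{unimodular} if both it and its inverse have entries in $\FR$. For matrices over $\K$, we write $M\sim N$ if $N=UMV$ with $U,V$ unimodular. We write $M\approx N$, and call the matrices \emph{stably equivalent}, if $I_r\oplus M\sim I_s\oplus N$ for some $r,s\ge0$.

For $M\in\K^{m\times n}$, let $\cI_k(M)$ be the $\FR$-submodule of $\K$ generated by the $k\times k$ minors of $M$. We set $\cI_k(M)=\FR$ for $k\le0$ and $\cI_k(M)=0$ for $k>\min\{m,n\}$. These modules are invariant under $\sim$. The following standard identities hold, the second being Jacobi's identity for a nonsingular $q\times q$ matrix $H$ \cite[Section 0.8]{HoJo}:
\begin{equation}\label{eq:basic}
\cI_k(M\oplus N)=\sum_{i=0}^k\cI_i(M)\,\cI_{k-i}(N)\quad(k\ge0),\qquad
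\det(H)\,\cI_k(H^{-1})=\cI_{q-k}(H)\quad(0\le k\le q).
\end{equation}
If $M$ has entries in $\FR$, then $\cI_{k+1}(M)\subseteq\cI_k(M)$, and hence $\cI_k(I_r\oplus M)=\cI_{k-r}(M)$.

\begin{definition}
Let $m,n,p\geq1$. A \emph{system matrix} of sizes $(m,n,p)$ is a matrix
\[ P=\begin{bmatrix}-A&B\\C&D\end{bmatrix}\in\FR^{(p+m)\times(p+n)}\]
whose \emph{state matrix} $A\in\FR^{p\times p}$ is nonsingular. Its \emph{transfer function} is $G=D+CA^{-1}B\in\K^{m\times n}$. It is \emph{minimal} if
\begin{equation}\label{eq:minimal}
\cI_p\left(\begin{bmatrix}-A&B\end{bmatrix}\right)=\cI_p\left(\begin{bmatrix}-A\\C\end{bmatrix}\right)=\FR.
\end{equation}
\end{definition}

A matrix whose maximal minors generate $\FR$ has a one-sided inverse, namely a linear combination of zero-padded adjugates of its maximal square submatrices; see \cite[Proposition 4.2]{Nof}, whose argument works over any commutative ring. Thus a minimal $P$ admits matrices $X,Y,Z,W$ over $\FR$ such that
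\begin{equation}\label{eq:bezout}
BY-AX=I_p,\qquad WC-ZA=I_p.
\end{equation}

Suppose now that $\FR$ is a domain. For fractional ideals $I$ and $J\ne0$, put $I:J=\{x\in\K\mid xJ\subseteq I\}$ and $J^{-1}=\FR:J$. The quotient $I:J$ commutes with localization when $J$ is finitely generated. A fractional ideal is \emph{integral} if it is contained in $\FR$.

\begin{definition}
A \emph{star operation} is an inclusion-preserving map $I\mapsto I^\star$ on nonzero fractional ideals such that $\FR^\star=\FR$, $I\subseteq I^\star=(I^\star)^\star$, and $(xI)^\star=xI^\star$ for $0\neq x\in\K$. We put $0^\star=0$. A nonzero $I$ is \emph{$\star$-invertible} if $(II^{-1})^\star=\FR$. The domain is \emph{$\star$-Pr\"ufer} if all its nonzero finitely generated ideals are $\star$-invertible.
\end{definition}

The main example is the identity operation $I^\star=I$, which gives the usual invertible ideals and Pr\"ufer domains. Readers interested only in the setting of \cite{Nof} may erase every star. The operation $I^v=(I^{-1})^{-1}$ gives the $v$-domains, which include all completely integrally closed domains. The $t$-operation gives the Pr\"ufer $v$-multiplication domains. For every $\star$, a domain is $\star$-Pr\"ufer as soon as its nonzero two-generated ideals are $\star$-invertible \cite[Theorem 2.2]{AAFZ}.

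We use the following standard rules \cite{AAFZ,Gilmer}. One has $(IJ)^\star=(I^\star J)^\star$. The quotient $I^\star:J$ equals $I^\star:J^\star$ and is fixed by $\star$. If $(IJ)^\star=\FR$, then $I$ is $\star$-invertible and $I^{-1}=J^\star$. If $J$ is $\star$-invertible, then $I^\star:J=(IJ^{-1})^\star$. The first rule implies that
\begin{equation}\label{eq:cancel}
\text{if } Q^\star=\FR \text{ and } Q^eI\subseteq J \text{ for some } e\geq1, \text{ then } I\subseteq J^\star.
\end{equation}

\section{Smith ideals, and two ways of splitting them}\label{sec:smith}

We begin with the determinantal ideals of a matrix whose poles and zeros lie in separate blocks.

\begin{lemma}\label{lem:split}
Let $H\in\FR^{q\times q}$ be nonsingular, $q\geq 0$, and let $M$ be any matrix over $\FR$. For all $k\ge0$,
\[ \det(H)\,\cI_k(H^{-1}\oplus M)=\cI_{q-k}(H)\,\cI_{k-q}(M).\]
\end{lemma}
\begin{proof}
By \eqref{eq:basic}, the left-hand side is the sum of $\cI_{q-i}(H)\,\cI_{k-i}(M)$ over $0\le i\le\min\{k,q\}$. Both factors increase with $i$, so the sum equals its last term.
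\end{proof}

In the rest of this section $\FR$ is a domain.

\begin{definition}\label{def:smith}
Let $M\in\K^{m\times n}$ and $1\le k\le\min\{m,n\}$. Put $\cS^\star_k(M)=\cI_k(M)^\star:\cI_{k-1}(M)$ if $\cI_k(M)\ne0$, and $\cS_k^\star(M)=0$ otherwise. Further, put
\[ \cD_k^\star(M)=(\FR+\cS_k^\star(M))^{-1},\qquad \cN_k^\star(M)=(\cS_k^\star(M)\,\cD_k^\star(M))^\star.\]
For the identity operation we write $\cS_k(M),\cD_k(M),\cN_k(M)$. These are the \emph{Smith}, \emph{denominator} and \emph{numerator ideals} of \cite[Definitions 3.2, 3.9 and 3.11]{Nof}.
\end{definition}

Definition \ref{def:smith} takes quotients first and separates poles from zeros afterwards. We propose to reverse the order. For denominators, this is an ideal-theoretic counterpart of Coppel's determinantal denominators \cite{Coppel}.

\begin{definition}\label{def:cumulative}
For $M\in\K^{m\times n}$ and $k\geq0$, let $\Delta_k(M)=\sum_{j=0}^k\cI_j(M)$ and $\Gamma_k(M)=\sum_{j\ge k}\cI_j(M)$. For $1\le k\le\min\{m,n\}$, the \emph{cumulative denominator and numerator ideals} of $M$ are the fractional ideals
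\[ \widehat\cD_k(M)=\Delta_{k-1}(M):\Delta_k(M),\qquad \widehat\cN_k(M)=\Gamma_k(M):\Gamma_{k-1}(M),\]
where $\widehat\cN_k(M)=0$ if $\Gamma_k(M)=0$.
\end{definition}

\begin{proposition}\label{prop:agree}
If $\FR$ is Pr\"ufer, then $\widehat\cD_k(M)=\cD_k(M)$ and $\widehat\cN_k(M)=\cN_k(M)$ for every $M\in\K^{m\times n}$ and every $k$.
\end{proposition}
\begin{proof}
Every fractional ideal involved is zero or invertible, so the constructions commute with localization. We may therefore assume that $\FR$ is a valuation domain. Then $M\sim\operatorname{diag}(g_1,\dots,g_r)\oplus0$ with $0\ne g_k\in\K$ and $g_{k+1}\in g_k\FR$. Let $q$ be the number of $g_k$ outside $\FR$. We have $\Delta_k(M)=\cI_{\min\{k,q\}}(M)$ and $\Gamma_k(M)=\cI_{\max\{k,q\}}(M)$. With either definition, the pair formed by the denominator and numerator ideals is thus $(g_k^{-1}\FR,\FR)$ for $k\le q$, $(\FR,g_k\FR)$ for $q<k\le r$, and $(\FR,0)$ for $k>r$.
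\end{proof}

Matrices over an integrally closed domain have integral Smith ideals \cite[Theorem 3.4]{Nof}. The converse fails, and the correct condition in dimension one comes from the theory of curve singularities. By \cite[Lemma 1.11 and Theorem 2.2]{Lipman}, a one-dimensional Noetherian local domain is an \emph{Arf ring} if and only if every nonzero integrally closed ideal $I$ satisfies $I^2=aI$ for some $a\in I$. We take this as the definition. An example is $\F[[t^2,t^3]]$, where $\F$ is a field.

\begin{theorem}\label{thm:arf}
Let $\FR$ be a Noetherian domain that is the intersection of its localizations at height one primes, for instance a one-dimensional or a Cohen-Macaulay domain. Then all matrices over $\FR$ have integral Smith ideals if and only if $\FR_\mathfrak{p}$ is an Arf ring for every height one prime $\mathfrak p$.
\end{theorem}
\begin{proof}
Smith ideals commute with localization, and each matrix over $\FR_{\mathfrak p}$ is a unit multiple of a matrix over $\FR$. Hence we may assume that $\FR$ is local of dimension one.

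Suppose that all Smith ideals are integral. Let $I\ne0$ be an integrally closed ideal, and let $M$ be the direct sum of $s+1$ copies of a row of generators of $I$. Then $\cI_j(M)=I^j$ for $j\le s+1$, so $I^{s+1}:I^s=\cS_{s+1}(M)\subseteq\FR$. By the determinant trick, the elements of this quotient are integral over $I$, so they lie in $I$. Therefore the ring $\FR^I=\bigcup_s(I^s:I^s)$ satisfies $I\FR^I=I$. By \cite[Proposition 1.1]{Lipman}, $I\FR^I$ is a principal ideal $a\FR^I$ of $\FR^I$. Thus $a\in I$ and $I^2=aI$.

For the converse we prove, by induction on $k$ and for all Arf local domains at once, that $\cS_k(M)\subseteq\FR$. The case $k=1$ is trivial. Let $k\ge2$ and $\cI_k(M)\neq0$. Let $I$ be the integral closure of $\cI_1(M)$ in $\FR$, and write $I^2=aI$ with $a\in I$. Then $\FR'=a^{-1}I$ is a ring containing $\FR$, and it is finite over $\FR$. The matrix $M'=a^{-1}M$ has entries in $\FR'$. They generate the unit ideal of $\FR'$, as one sees by dividing an equation of integral dependence of $a$ over $\cI_1(M)$ by its leading term.

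Fix a maximal ideal $\mathfrak n$ of $\FR'$. We claim that $\FR'_{\mathfrak n}$ is Arf. Let $J\ne0$ be an integrally closed ideal of $\FR'_\mathfrak{n}$, and put $J_0=J\cap\FR'$. Then $aJ_0\subseteq I$ is an ideal of $\FR$. If $y\in\FR$ is integral over $aJ_0$, then $y\in I$, and $y/a\in\FR'$ is integral over $J$. Hence $y\in aJ_0$. So $aJ_0$ is integrally closed, and $(aJ_0)^2=ab\cdot aJ_0$ for some $b\in J_0$. This gives $J^2=bJ$ and proves the claim.

Over $\FR'_\mathfrak{n}$ the matrix $M'$ has a unit entry, so $M'\sim1\oplus M''$. If $x\in\cS_k(M)$, then $(x/a)\,\cI_{k-2}(M'')\subseteq\cI_{k-1}(M'')$, and $x/a\in\FR'_\mathfrak{n}$ by induction. As $\mathfrak n$ was arbitrary, $x\in a\FR'=I\subseteq\FR$.
\end{proof}

\begin{example}\label{ex:cusp}
Let $\FR=\F[t^3,t^4]$ and $M=\begin{bmatrix}t^3&t^4&0\\0&t^3&t^4\end{bmatrix}$. Then $\cI_1(M)=\langle t^3,t^4\rangle$ and $\cI_2(M)=\langle t^6,t^7,t^8\rangle$. Hence $t^5\in\cS_2(M)$, although $t^5\notin\FR$.
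\end{example}

\begin{example}\label{ex:depth}
The intersection hypothesis in Theorem \ref{thm:arf} cannot be dropped. Let $J=\langle x^4,x^3y,xy^3,y^4\rangle\subset\F[x,y]$, as in \cite[Example 3.8]{Nof}, and let $\FR=\F+J$. This Noetherian domain agrees with $\F[x,y]$ away from the height two ideal $J$, so its localizations at height one primes are discrete valuation rings. But $J^2$ is the eighth power of the ideal $\langle x,y\rangle$ of $\F[x,y]$. Hence the Smith ideal $J^2:J$ contains $x^2y^2\notin\FR$.
\end{example}

\section{Rosenbrock's Theorem beyond Pr\"ufer domains}\label{sec:rosenbrock}

Given a system matrix $P$, we write $\mu=\min\{m,n\}$ and, for $k\ge0$,
\[ \fa_k=\cI_{p-k}(A),\qquad \fb_k=\cI_{p+k}(P),\qquad \cJ_k=\det(A)\,\cI_k(G).\]
The ideals $\fa_k$ increase, starting from $\fa_0=\langle\det A\rangle$, and the ideals $\fb_k$ decrease. By Schur's determinant formula, $\cJ_k$ is the ideal of $\FR$ generated by those minors of $P$ of order $p+k$ whose submatrices contain the block $-A$. Over a domain, the conclusions of \cite[Theorem 4.1]{Nof} are:
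\begin{itemize}
\item[(i)] $\cS_{p+1-k}(A)=\cD_k(G)$ for $1\le k\le\min\{\mu,p\}$;
\item[(ii)] $\cS_k(A)=\FR$ for $1\le k\le p-\mu$;
\item[(iii)] $\cD_k(G)=\FR$ for $p<k\le\mu$;
\item[(iv)] $\cS_k(P)=\FR$ for $1\le k\le p$;
\item[(v)] $\cS_{p+k}(P)=\cN_k(G)$ for $1\le k\le\mu$.
\end{itemize}

\subsection{Rosenbrock's Theorem for matrices over commutative rings}

\begin{theorem}[Rosenbrock's Theorem over commutative rings]\label{thm:main}
Let $P$ be a system matrix over any commutative ring $\FR$. The following are equivalent:
\begin{enumerate}
\item $P$ is minimal;
\item $A^{-1}\oplus P\sim I_{2p}\oplus G$;
\item for all $k\ge0$,
\begin{equation}\label{eq:sums}
\cI_{p-k}(A)=\det(A)\sum_{j=0}^k\cI_j(G),\qquad \cI_{p+k}(P)=\det(A)\sum_{j\ge k}\cI_j(G);
\end{equation}
\item $\det(A)\sum_{j\ge0}\cI_j(G)=\FR$.
\end{enumerate}
\end{theorem}
\begin{proof}
\begin{itemize}
\item[$1\Rightarrow2$] Multiplying out,
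\[
\begin{bmatrix}I_p&0&0\\A&I_p&0\\-C&0&I_m\end{bmatrix}
\begin{bmatrix}A^{-1}&0&0\\0&-A&B\\0&C&D\end{bmatrix}
\begin{bmatrix}I_p&A&-B\\0&I_p&0\\0&0&I_n\end{bmatrix}
=\begin{bmatrix}A^{-1}&I_p&-A^{-1}B\\I_p&0&0\\-CA^{-1}&0&G\end{bmatrix}.
\]
The identities \eqref{eq:bezout} yield
\begin{equation}\label{eq:three}
WCA^{-1}=A^{-1}+Z,\qquad WG=A^{-1}B+ZB+WD,\qquad GY=CA^{-1}+CX+DY.
\end{equation}
Add $W$ times the third block row to the first, and then add the third block column times $Y$ to the first. By \eqref{eq:three}, the result is
\[
\begin{bmatrix}(ZB+WD)Y-Z&I_p&ZB+WD\\I_p&0&0\\CX+DY&0&G\end{bmatrix}.
\]
All blocks other than $G$ now have entries in $\FR$. We can therefore use the two identity blocks to clear the blocks $(1,1)$, $(3,1)$ and $(1,3)$ by unimodular operations. A permutation gives $I_{2p}\oplus G$.

\item[$2\Rightarrow3$] Compare the minors of order $h\ge0$ on the two sides. By Lemma \ref{lem:split} and \eqref{eq:basic},
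\[ \cI_{p-h}(A)\,\cI_{h-p}(P)=\sum_{j=\max\{0,h-2p\}}^h\cJ_j.\]
Taking $h=k\le p$ gives the first identity of \eqref{eq:sums} for $k\le p$. In particular $\cJ_0+\dots+\cJ_p=\FR$, so both sides equal $\FR$ for $k>p$. Taking $h=2p+k$ gives $\fb_k=\cJ_k+\dots+\cJ_{k+2p}$. Since $\cJ_j\subseteq\fb_j\subseteq\fb_k$ for all $j\ge k$, the second identity follows.

\item[$3\Rightarrow4$] Take $k\ge\max\{p,\mu\}$ in the first identity.

\item[$4\Rightarrow1$] Consider a square submatrix of $P$ containing $-A$. Laplace expansion along its first $p$ rows, or along its first $p$ columns, shows that its determinant lies in both determinantal ideals of \eqref{eq:minimal}. Hence both contain $\sum_j\cJ_j=\FR$.\qedhere
\end{itemize}
\end{proof}

For a minimal $P$, the identities \eqref{eq:sums} and item 4 give
\begin{equation}\label{eq:comax}
\fa_\mu=\fb_0=\FR,\qquad \fa_{k-1}+\fb_k=\FR\quad(k\ge1).
\end{equation}

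\begin{corollary}\label{cor:all}
Over every integral domain, every minimal system matrix satisfies (i)--(v) with $\widehat\cD_k(G)$ and $\widehat\cN_k(G)$ in place of $\cD_k(G)$ and $\cN_k(G)$.
\end{corollary}
\begin{proof}
By \eqref{eq:sums}, $\widehat\cD_k(G)=\fa_{k-1}:\fa_k$ and $\widehat\cN_k(G)=\cS_{p+k}(P)$. This gives (i), (iii) and (v). The equalities $\fa_\mu=\fb_0=\FR$ give (ii) and (iv).
\end{proof}

By Proposition \ref{prop:agree}, Corollary \ref{cor:all} contains the positive half of \cite[Theorem 4.1]{Nof}, and hence the classical theorem.

\begin{example}
Over $\F[x,y]$, the counterexample of \cite{Nof} has $A=\operatorname{diag}(x,y)$, a unimodular $P$, and $G=A^{-1}$. Conclusion (v) fails because $\cN_1(G)=\langle x,y\rangle$. On the other hand, $\Delta_1(G)=(xy)^{-1}\langle x,y\rangle$, and $\Delta_2(G)=\Gamma_k(G)=(xy)^{-1}\FR$ for $k=0,1,2$. Hence $\widehat\cD_1(G)=\langle xy\rangle=\cS_2(A)$, $\widehat\cD_2(G)=\langle x,y\rangle=\cS_1(A)$, and $\widehat\cN_1(G)=\widehat\cN_2(G)=\FR$, in agreement with Corollary \ref{cor:all}.
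\end{example}

The formulae \eqref{eq:sums} can be inverted. The next result extends \cite[Lemma 4.5]{Nof}, which treats $p=1$ over a domain.

\begin{proposition}\label{prop:product}
If $P$ is a minimal system matrix over a commutative ring, then
\[ \det(A)\,\cI_k(G)=\cI_{p-k}(A)\,\cI_{p+k}(P)\qquad(k\ge0).\]
\end{proposition}
\begin{proof}
Minimality and the ideals $\cJ_k,\fa_k,\fb_k$ are compatible with localization, so let $\FR$ be local. Since $\sum_j\cJ_j=\FR$, there is a minor $g$ of $G$, of some order $q\ge0$, such that $\det(A)g$ is a unit of $\FR$. Every minor of $G$ then lies in $\det(A)^{-1}\FR=g\FR$. After permuting rows and columns, write $G=\left[\begin{smallmatrix}G_{11}&G_{12}\\G_{21}&G_{22}\end{smallmatrix}\right]$ with $\det G_{11}=g$. By Cramer's rule and Schur's formula, each entry of
\[ H=G_{11}^{-1},\qquad G_{11}^{-1}G_{12},\qquad G_{21}G_{11}^{-1},\qquad M=G_{22}-G_{21}G_{11}^{-1}G_{12}\]
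is, up to sign, a minor of $G$ divided by $g$. So these four matrices have entries in $\FR$, and block elimination gives $G\sim H^{-1}\oplus M$. As $\det H$ is a unit multiple of $\det A$, Lemma \ref{lem:split} yields
\[ \cJ_0\subseteq\dots\subseteq\cJ_q=\FR\supseteq\cJ_{q+1}\supseteq\cdots.\]
By \eqref{eq:sums}, the pair $(\fa_k,\fb_k)$ is $(\cJ_k,\FR)$ for $k\le q$ and $(\FR,\cJ_k)$ for $k\ge q$.
\end{proof}

\subsection{The exact criterion for a given system matrix}

We return to Definition \ref{def:smith}. Let $\FR$ be a domain with a star operation. Call $P$ \emph{$\star$-minimal} if both determinantal ideals in \eqref{eq:minimal} are mapped to $\FR$ by $\star$. Every minimal system matrix is $\star$-minimal. Let (i)$^\star$--(v)$^\star$ be the statements (i)--(v) for $\cS_k^\star,\cD_k^\star,\cN_k^\star$.

\begin{lemma}\label{lem:star}
If $P$ is $\star$-minimal, then $\fa_\mu^\star=\fb_0^\star=\FR$, $(\fa_{k-1}+\fb_k)^\star=\FR$ for $k\ge1$, and $\cJ_k^\star=(\fa_k\fb_k)^\star$ for $k\geq0$.
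\end{lemma}
\begin{proof}
Let $Q$ be the product of the two determinantal ideals in \eqref{eq:minimal}. It is finitely generated and $Q^\star=\FR$. Each assertion has the form $I^\star=J^\star$, with $I,J$ finitely generated. For $0\ne z\in Q$, the matrix $P$ is minimal over $\FR[1/z]$, so $I\FR[1/z]=J\FR[1/z]$ by \eqref{eq:comax} and Proposition \ref{prop:product}. Hence $Q^eI\subseteq J$ and $Q^eJ\subseteq I$ for large $e$, and \eqref{eq:cancel} applies.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $\FR$ be an integral domain with a star operation, and let $P$ be a $\star$-minimal system matrix. Then (i)$^\star$--(v)$^\star$ hold if and only if
\begin{itemize}
\item[(a)] $\cI_j(A)$ is $\star$-invertible for $1\le j\le p$, and
\item[(b)] $\cS_j^\star(P)\subseteq\FR$ for $1\le j\le p+\mu$.
\end{itemize}
In particular, a minimal system matrix over an integrally closed domain satisfies (i)--(v) if and only if the ideals $\cI_j(A)$, $1\le j\le p$, are invertible.
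\end{theorem}
\begin{proof}
By Lemma \ref{lem:star}, $\cI_j(A)^\star=\FR$ for $j\le p-\mu$ and $\cI_j(P)^\star=\FR$ for $j\le p$. So (ii)$^\star$ and (iv)$^\star$ always hold, as do (a) for $j\le p-\mu$ and (b) for $j\le p$. The remaining conclusions say that, for $k=1,\dots,\mu$,
\begin{equation}\label{eq:goal}
\cD_k^\star(G)=\fa_{k-1}^\star:\fa_k\qquad\text{and}\qquad\cN_k^\star(G)=\cS_{p+k}^\star(P).
\end{equation}
Since $\fa_0$ is principal, induction on $k$ reduces the theorem to the following claim. \emph{If $\fa_{k-1}$ is $\star$-invertible, then \eqref{eq:goal} holds if and only if $\fa_k$ is $\star$-invertible and $\cS^\star_{p+k}(P)\subseteq\FR$.}

If $\fb_k=0$, then Lemma \ref{lem:star} gives $\fa_{k-1}^\star=\fa_k^\star=\FR$ and $\cI_k(G)=0$, and both sides of the equivalence are true. Assume that $\fb_k\ne0$, and put
\[ Q=\fa_{k-1}+\fb_k,\qquad T=\fa_k^\star:\fa_{k-1},\qquad E=\cS_{p+k}^\star(P)=\fb_k^\star:\fb_{k-1},\qquad S=\cS_k^\star(G).\]
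By Lemma \ref{lem:star}, $Q^\star=\FR$ and $S=(\fa_k\fb_k)^\star:\fa_{k-1}\fb_{k-1}$. The inclusions $\fa_{k-1}\subseteq\fa_k\subseteq\FR$ and $\fb_k\subseteq\fb_{k-1}\subseteq\FR$ give
\begin{equation}\label{eq:incl}
\FR\subseteq T,\qquad\fa_{k-1}T\subseteq\FR,\qquad\fb_k\subseteq E,\qquad\fb_kE\subseteq\FR.
\end{equation}

We first show that $S=(TE)^\star$. Clearly $TE\subseteq S=S^\star$. Conversely, $\fa_{k-1}S\subseteq E\subseteq TE$. Also $\fb_kS\subseteq\fb_{k-1}S\subseteq T$, so that $\fb_k^2S\subseteq TE$. Thus $Q^2S\subseteq TE$, and \eqref{eq:cancel} gives the equality.

Next, we show that
\begin{equation}\label{eq:ifE}
E\subseteq\FR\quad\Longrightarrow\quad\cD_k^\star(G)=T^{-1}\quad\text{and}\quad\cN_k^\star(G)=(ETT^{-1})^\star.
\end{equation}
Indeed, if $E\subseteq\FR$, then $\FR+S\subseteq T$. By \eqref{eq:incl} we also have $QT\subseteq\FR+TE\subseteq\FR+S$. Hence $(\FR+S)^\star=T$, and \eqref{eq:ifE} follows from Definition \ref{def:smith}.

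Suppose that $\fa_k$ is $\star$-invertible and $E\subseteq\FR$. Then $T=(\fa_k\fa_{k-1}^{-1})^\star$ is $\star$-invertible, with $T^{-1}=(\fa_{k-1}\fa_k^{-1})^\star=\fa_{k-1}^\star:\fa_k$. Now \eqref{eq:ifE} gives \eqref{eq:goal}.

Conversely, suppose that \eqref{eq:goal} holds. Then $\fa_{k-1}\subseteq\cD_k^\star(G)$. Since $E\subseteq S$, we get $\fa_{k-1}E\subseteq\cD_k^\star(G)S\subseteq\FR$. Together with \eqref{eq:incl}, this gives $QE\subseteq\FR$, so $E\subseteq\FR$. We may therefore combine \eqref{eq:ifE} with \eqref{eq:goal} and \eqref{eq:incl} to obtain
\[ \fa_{k-1}\subseteq T^{-1}\subseteq TT^{-1},\qquad\fb_k\subseteq E=(ETT^{-1})^\star\subseteq(TT^{-1})^\star.\]
Thus $Q\subseteq(TT^{-1})^\star\subseteq\FR$, and $T$ is $\star$-invertible. Finally, $T^{-1}\fa_k\subseteq\fa_{k-1}^\star$ by \eqref{eq:goal}, whence
\[ \fa_k^\star=(TT^{-1}\fa_k)^\star\subseteq(T\fa_{k-1})^\star\subseteq\fa_k^\star.\]
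So $\fa_k^\star=(T\fa_{k-1})^\star$, and $\fa_k$ is $\star$-invertible. This proves the claim.

For the identity operation on an integrally closed domain, (b) is automatic by \cite[Theorem 3.4]{Nof}.
\end{proof}

\subsection{The admissible domains for each choice of block sizes}

We shall use the following test matrices. Let $A_0\in\FR^{q\times q}$ be nonsingular, with $q\le\min\{m,n,p\}$. Let $P(A_0)$ be the system matrix of sizes $(m,n,p)$ with
\[ A=A_0\oplus I_{p-q},\qquad B=I_q\oplus0,\qquad C=I_q\oplus0,\qquad D=0,\]
where the zero blocks are rectangular and possibly empty. It is minimal, $G=A_0^{-1}\oplus0$, and $\fa_k=\cI_{q-k}(A_0)$.

\begin{theorem}\label{thm:sizes}
Fix $m,n,p\ge1$. Call an integral domain \emph{admissible} if all its minimal system matrices of sizes $(m,n,p)$ satisfy (i)--(v).
\begin{enumerate}
\item If $m,n,p\ge2$, then $\FR$ is admissible if and only if it is Pr\"ufer. More generally, (i)$^\star$--(v)$^\star$ hold for all $\star$-minimal system matrices of these sizes if and only if $\FR$ is $\star$-Pr\"ufer.
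\item If $p=1$, then $\FR$ is admissible if and only if every $M\in\FR^{m\times n}$ has integral Smith ideals.
\item Every domain is admissible if and only if $\min\{m,n\}=1$ or $(m,n,p)=(2,2,1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
\begin{enumerate}
\item Over a $\star$-Pr\"ufer domain, condition (a) of Theorem \ref{thm:criterion} holds by definition. Condition (b) holds because $\cS^\star_j(P)$ is either zero or contained in $I^\star:I=\FR$, where $I=\cI_{j-1}(P)$. Conversely, condition (a) for $P(\operatorname{diag}(a,b))$ shows that $\langle a,b\rangle$ is $\star$-invertible for all nonzero $a,b\in\FR$. Hence $\FR$ is $\star$-Pr\"ufer.

\item Condition (a) is automatic. For necessity, apply (b) to the minimal system matrix $P=(-1)\oplus M$, which has $\cS_{k+1}(P)=\cS_k(M)$. For sufficiency, let $P$ be minimal and let $\fm$ be a maximal ideal. Since $\cI_1(P)=\FR$, over $\FR_\fm$ we have $P\sim1\oplus M$, and after scaling by a unit we may take $M\in\FR^{m\times n}$. Thus the Smith ideals of $P$ lie in every $\FR_\fm$, and (b) holds.

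\item Let $\mu=1$. By \eqref{eq:comax}, $\cI_j(A)=\FR$ for $j<p$, and the Smith ideals of $P$ are $\FR,\dots,\FR,\cI_{p+1}(P)$. So (a) and (b) hold; this case is \cite[Theorem 4.4]{Nof}. For $(2,2,1)$ we use item 2. A nonzero $M\in\FR^{2\times2}$ has $\cS_1(M)\subseteq\FR$ and $\cS_2(M)=\det(M)\,\cI_1(M)^{-1}\subseteq\FR$, because $\det M\in\cI_1(M)$.

For all other sizes, $\F[t^3,t^4]$ is not admissible. If $p\ge2$, this follows from item 1, since the ring is not integrally closed and hence not Pr\"ufer. If $p=1$, apply item 2 to the matrix of Example \ref{ex:cusp} or its transpose, padded with zeros.\qedhere
\end{enumerate}
\end{proof}

Item 2 and Theorem \ref{thm:arf} give the following characterization.

\begin{corollary}\label{cor:arf}
Let $\FR$ be as in Theorem \ref{thm:arf}. All minimal system matrices with $p=1$ satisfy (i)--(v) if and only if $\FR_\mathfrak{p}$ is an Arf ring for every height one prime $\mathfrak p$.
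\end{corollary}

For other domains, Example \ref{ex:depth} shows that the condition in item 2 is not controlled by height one primes. We do not know a description of it in classical terms there.

The necessity of the Pr\"ufer condition in \cite{Nof} is obtained from (v), which concerns zeros. Poles alone also suffice. The second half of the next proof adapts the classical argument that an integrally closed domain whose finitely generated ideals are divisorial is Pr\"ufer; compare \cite[Section 34]{Gilmer}.

\begin{proposition}\label{prop:poles}
Fix $m,n,p\ge3$. If all minimal system matrices of these sizes over a domain $\FR$ satisfy (i), then $\FR$ is Pr\"ufer.
\end{proposition}
\begin{proof}
Let $A_0\in\FR^{3\times3}$ be nonsingular and consider $P(A_0)$. By Jacobi's identity, $\cS_{4-j}(G)=\cI_{j-1}(A_0):\cI_j(A_0)$ for $j=1,2,3$, and this quotient contains $\FR$. So (i) reads
\begin{equation}\label{eq:poles}
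\cI_j(A_0):\cI_{j-1}(A_0)=\bigl(\cI_{j-1}(A_0):\cI_j(A_0)\bigr)^{-1}.
\end{equation}

First, $\FR$ contains every $x\in\K$ such that $x^2\in\FR+\FR x$. Indeed, $S=\FR+\FR x$ is then a ring. Choose $0\ne c\in\FR$ with $cx\in\FR$, and take $A_0=c(I_3+xe_1e_2^T)$. Then $\cI_1(A_0)=cS$ and $\cI_2(A_0)=c^2S$. For $j=2$, equation \eqref{eq:poles} becomes $cS=cS^{-1}\subseteq c\FR$, so $x\in\FR$.

Now let $a,b\in\FR$ be nonzero and put $J=\langle a^2,b^2\rangle$. For $A_0=\operatorname{diag}(a^2,b^2,b^2)$ and $j=1$, equation \eqref{eq:poles} gives $J=(J^{-1})^{-1}$. If $z\in J^{-1}$, then $(zab)^2=(za^2)(zb^2)\in\FR$, so $zab\in\FR$ by the first step. Hence $ab\in J$, say $ab=ra^2+sb^2$. The element $x=ra/b$ satisfies $x^2=x-rs$, so $x$ and $sb/a=1-x$ belong to $\FR$. Therefore $r/b$ and $s/a$ lie in $\langle a,b\rangle^{-1}$. Since $a(r/b)+b(s/a)=1$, the ideal $\langle a,b\rangle$ is invertible.
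\end{proof}

\subsection{Multivariate polynomial rings}

A unique factorization domain is integrally closed, and its invertible ideals are principal. It is also a $v$-domain, in which $I^v$ is generated by the greatest common divisor of the elements of a nonzero integral ideal $I$. Theorem \ref{thm:criterion} therefore specializes as follows.

\begin{corollary}\label{cor:ufd}
Let $\FR$ be a unique factorization domain, for instance $\F[x_1,\dots,x_d]$.
\begin{enumerate}
\item A minimal system matrix satisfies (i)--(v) if and only if all determinantal ideals of $A$ are principal.
\item The statements (i)$^v$--(v)$^v$ hold whenever, in each of the two matrices in \eqref{eq:minimal}, the maximal minors have no common nonunit factor.
\end{enumerate}
\end{corollary}

The condition in item 1 does not involve $B$, $C$ or $D$. It is the familiar necessary condition for $A$ to be equivalent to a Smith form, studied by Frost and Storey \cite{FS}. Item 2 can also be obtained by applying \cite{Coppel} at each height one prime. We now settle the generic case. For $d\le3$ the dimension count is that of \cite[Lemma 4.7]{Nof}.

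\begin{proposition}\label{prop:generic}
Let $\F$ be algebraically closed, let $\FR=\F[x_1,\dots,x_d]$, and fix $p\ge2$ and $\ell\ge1$. Let $\F^N$ be the space of $p\times p$ matrices with entries of total degree at most $\ell$. There is a nonempty Zariski-open set $U\subseteq\F^N$ such that, for every $A\in U$:
\begin{enumerate}
\item if $d\le3$, every minimal system matrix with state matrix $A$ satisfies (i)--(v);
\item if $d\ge4$, no minimal system matrix with state matrix $A$ satisfies (i)--(v).
\end{enumerate}
Moreover, if $4\le d\le\min\{m,n\}$, a generic system matrix of sizes $(m,n,p)$ and degree at most $\ell$ is minimal and violates (i)--(v).
\end{proposition}
\begin{proof}
The $r\times s$ matrices over $\F$ of rank at most $h$ form an irreducible variety of codimension $(r-h)(s-h)$ \cite[Proposition 1.1]{BV}. Let $\mathfrak X\subset\F^{p\times p}$ be the locus of rank at most $p-2$, which has codimension $4$. Put
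\[ \mathfrak Z=\{(A,y)\in\F^N\times\F^d\mid A(y)\in\mathfrak X\}.\]
The map $(A,y)\mapsto(A-A(0),A(y),y)$ identifies $\mathfrak Z$ with $\F^{N-p^2}\times\mathfrak X\times\F^d$. So $\mathfrak Z$ is irreducible of dimension $N+d-4$. The fibre of the projection $\pi:\mathfrak Z\to\F^N$ over $A$ is the zero set of $\cI_{p-1}(A)$.

If $d\le3$, then $\pi$ is not dominant. Outside the closure of its image, the Nullstellensatz gives $\cI_{p-1}(A)=\FR$. All determinantal ideals of $A$ are then principal, and Corollary \ref{cor:ufd} gives item 1.

If $d\ge4$, the fibre over $I_{p-2}\oplus\left[\begin{smallmatrix}x_1&x_2\\x_3&x_4\end{smallmatrix}\right]$ has dimension $d-4$. By the fibre dimension theorem, $\pi$ is dominant and its general fibre is nonempty of dimension $d-4$. Such a set is not the zero set of a principal ideal, so Corollary \ref{cor:ufd} gives item 2.

Finally, the rank-deficient $p\times(p+n)$ and $(p+m)\times p$ matrices have codimensions $n+1$ and $m+1$. If $d\le\min\{m,n\}$, the same count as above shows that, generically, both matrices in \eqref{eq:minimal} have full rank at every point of $\F^d$. Thus a generic $P$ is minimal, and item 2 applies.
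\end{proof}

\subsection{Complete invariants of minimal realizations}

Over an elementary divisor domain, Rosenbrock's Theorem says that the equivalence class of $G$ carries the same information as those of $A$ and $P$ together. Over general rings, determinantal ideals no longer classify matrices. Nevertheless, the statement survives for stable equivalence. The case $G_1=G_2$ below is in the spirit of the theory of system equivalence \cite{Fuhrmann,Rosenbrock,Zerz}. The module $L$ in the proof is familiar from the theory of pole and zero modules \cite{WS} and from Quadrat's lattice approach \cite{Quadrat}.

\begin{theorem}\label{thm:unique}
Let $\FR$ be any commutative ring. For $i=1,2$, let $P_i$ be a minimal system matrix with state matrix $A_i\in\FR^{p_i\times p_i}$ and transfer function $G_i$. Then
\[ G_1\approx G_2\quad\Longleftrightarrow\quad A_1\approx A_2\ \text{ and }\ P_1\approx P_2.\]
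\end{theorem}
\begin{proof}
If $A_1\approx A_2$ and $P_1\approx P_2$, then $G_1\approx A_1^{-1}\oplus P_1\approx A_2^{-1}\oplus P_2\approx G_2$ by Theorem \ref{thm:main}.

Conversely, let $U(I_r\oplus G_1)V=I_s\oplus G_2$ with $U,V$ unimodular. Replace the blocks $B_1,C_1,D_1$ of $P_1$ by $\begin{bmatrix}0&B_1\end{bmatrix}V$, $U\left[\begin{smallmatrix}0\\C_1\end{smallmatrix}\right]$ and $U(I_r\oplus D_1)V$. The new system matrix is minimal, has the same state matrix, is stably equivalent to $P_1$, and has transfer function $U(I_r\oplus G_1)V$. After padding $P_2$ in the same way, we may assume that $G_1=G_2=G\in\K^{m\times n}$.

Let $L=\FR^m+G\FR^n\subseteq\K^m$. Let $\gamma:\FR^n\to L$ be multiplication by $G$, and let $\iota:\FR^m\to L$ be the inclusion. These objects depend only on $G$. Take any minimal $P$ with transfer function $G$, choose $X,Y,Z,W$ as in \eqref{eq:bezout}, and set
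\[ \Phi=\begin{bmatrix}Z&W\\CA^{-1}&I_m\end{bmatrix}.\]
By \eqref{eq:three}, the columns of $CA^{-1}$ lie in $L$, so $\Phi$ maps $\FR^{p+m}$ into $\FR^p\oplus L$. It is injective, because the Schur complement $Z-WCA^{-1}=-A^{-1}$ is nonsingular. Moreover,
\[ \Phi P=\begin{bmatrix}I_p&ZB+WD\\0&G\end{bmatrix},\qquad
\Phi\begin{bmatrix}-A&0\\C&I_m\end{bmatrix}=\begin{bmatrix}I_p&W\\0&I_m\end{bmatrix}.\]
The columns of these two matrices generate $\FR^p\oplus L$, so $\Phi$ is an isomorphism onto $\FR^p\oplus L$. Column operations clear both upper right blocks. Hence, up to isomorphisms of source and target, $P$ is the map $\mathrm{id}_{\FR^p}\oplus\gamma$, and $A\oplus I_m\sim\left[\begin{smallmatrix}-A&0\\C&I_m\end{smallmatrix}\right]$ is the map $\mathrm{id}_{\FR^p}\oplus\iota$.

Apply this to $P_1$ and $P_2$. Both $I_{p_2}\oplus P_1$ and $I_{p_1}\oplus P_2$ are isomorphic to $\mathrm{id}_{\FR^{p_1+p_2}}\oplus\gamma$, so they are unimodularly equivalent. Likewise, $I_{p_2+m}\oplus A_1\sim I_{p_1+m}\oplus A_2$.
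\end{proof}

Over a domain, adding an identity block to a matrix with entries in $\FR$ only prepends copies of $\FR$ to its list of Smith ideals. Together with \eqref{eq:comax}, Theorem \ref{thm:unique} therefore shows that \cite[Theorem 4.9]{Nof} holds over every integral domain. This answers the question in \cite[Remark 4.10]{Nof}.

\end{document}
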